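# Many-Body Radio-Frequency Spectrum and Threshold Replicas in Confined Spin-Polarized Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radio-frequency (RF) spectrum of a tightly confined Fermi gas changes from a low-dimensional to a three-dimensional form as the detuning passes the transverse excitation thresholds. For spin-polarized fermions this crossover is known from a two-atom calculation, with the many-body amplitudes left as fit parameters. We derive it for any fixed number of atoms near a narrow $p$-wave resonance, in a waveguide or slab with arbitrary trap frequencies. The amplitudes are the thermodynamic contacts in both the $p$-wave and the emergent $s$-wave channel. The remainder obeys a bound that is uniform in the system length and the interaction range. We also determine the band-resolved line shape close to each threshold, where two-body theory does not apply. It is a copy of the low-frequency many-body spectrum, multiplied by the squared distance from the threshold and by an explicit coefficient.

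## I. Introduction

Identical fermions in a strongly anisotropic trap move in one or two dimensions, but their collisions remain three-dimensional (3D) at short distances. RF spectroscopy probes both scales, because its detuning $\omega$ can be swept through the confinement frequency $\omega_\perp$. Experiments in quasi-one-dimensional (q1D) and quasi-two-dimensional (q2D) traps have seen the resulting crossover feature, together with an emergent $s$-wave interaction between atoms in different transverse bands [1,2].

At large detuning the spectrum is governed by contacts [3,4]. The $p$-wave contact relations are known in 3D [5–7] and in strictly low dimensions [8,9]. He and Zhou related the two sets of contacts through the momentum distribution [10]. For two-component $s$-wave gases, transverse thresholds appear in calculations of dimer spectra [11] and in mean-field theory [12].

The closest work is that of Maki, Dale, Thywissen and Zhang [13], which extends the q1D theory of Ref. [1]. They computed the transfer rate at all $\omega/\omega_\perp$ for two atoms and represented the gas by fitting constants $A_m$. Their operator product expansion connects this rate to the contacts in the limits $\omega\ll\omega_\perp$ and $\omega\gg\omega_\perp$. They also found sharp singularities at the thresholds. This leaves open how accurate the two-body functions are for a gas at intermediate detuning, and what happens within a many-body energy of a threshold.

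Here we address both questions for the $N$-atom two-channel Hamiltonian, without assuming that the wave function factorizes. We prove that the crossover spectrum is a convolution of a two-body function with the energy distribution of close pairs, up to a bounded remainder. For low-energy states this gives $A_m=6\pi C^{(m)}$, where $C^{(m)}$ is the 3D contact of channel $m$. This is the value that two-body matching suggests, now established for $N$ atoms and extended to unequal trap frequencies. We then show that every threshold carries a replica of the low-frequency many-body spectrum. To our knowledge this effect has not been predicted before.

Section II defines the model, and Sec. III gives the energy bounds that control it. The three results on the spectrum are in Sec. IV, and Sec. V states their limitations. The proofs are in the appendices.

## II. p-Wave Resonance in Harmonic Confinement

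We set $\hbar=m=1$. There are $d=1$ or $2$ free directions, periodic with length $L\ge1$. Each remaining direction $j$ has a trap frequency $\omega_j$, the smallest of which is our unit of energy. For a free direction $\omega_j=0$. Zero-point energies are subtracted throughout.

An atom in mode $\alpha=(\mathbf n,k)$ has energy $\varepsilon_\alpha=k^2/2+\mathbf n\cdot\boldsymbol\omega$. A closed-channel molecule in mode $\gamma=(\mu,\mathbf M,P)$ has orientation $\mu\in\{x,y,z\}$, center-of-mass wave function $\Phi_\gamma$ and energy $\varepsilon_\gamma=P^2/4+\mathbf M\cdot\boldsymbol\omega$. The corresponding one-body Hamiltonians are $h_a$ and $h_b$. We use the two-channel model [5,14,15]

$$
H=T_a+T_b+\sum_\mu\nu_\mu N_\mu+\frac g{\sqrt2}\sum_{\alpha\beta\gamma}\left(u^\gamma_{\alpha\beta}\,a^\dagger_\alpha a^\dagger_\beta b_\gamma+\text{h.c.}\right),\tag{1}
$$

$$
u^\gamma_{\alpha\beta}=\langle\alpha\beta|\Phi_\gamma\otimes u_\mu\rangle,\qquad \hat u_\mu(q)=iq_\mu e^{-\tau q^2}.\tag{2}
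$$

Here $T_a=\sum\varepsilon_\alpha a^\dagger_\alpha a_\alpha$, $T_b=\sum\varepsilon_\gamma b^\dagger_\gamma b_\gamma$, and $N_\mu$ counts molecules of orientation $\mu$, with $N_b=\sum_\mu N_\mu$. The interaction range is $\Lambda^{-1}=\sqrt\tau$, and we require $\omega_j\tau\le1/2$. At fixed atom number $N$, counting a molecule as two atoms, the coupling is bounded and $H$ has discrete spectrum.

In free space the scattering volume obeys $V_\mu^{-1}=-12\pi\nu_\mu/g^2+\text{const}$, and the effective range on resonance obeys $R_p^{-1}=12\pi/g^2+O(\Lambda)$. The contacts of an eigenstate $\Psi$ of energy $E$ are therefore [5]

$$
C_\mu=-\frac{\partial E}{\partial V_\mu^{-1}}=\frac{g^2}{12\pi}\langle N_\mu\rangle .\tag{3}
$$

The relative motion of two free atoms is governed by $h=\sum_jD_j^\dagger D_j$, with $D_j=\partial_{r_j}+\omega_jr_j/2$. We define the renormalized detuning

$$
\Delta_\gamma=\nu_\mu-g^2\langle u_\mu|h^{-1}|u_\mu\rangle .\tag{4}
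$$

It depends on $P$ only because the allowed relative momenta do so at finite $L$. For $\mu$ along a free direction, $\Delta_\gamma=0$ is the confinement-induced resonance.

We write $A\lesssim B$ or $A=O(B)$ when $|A|\le\text{const}\times B$. The constant may depend on $N$, the trap frequencies, and the weight function, energy ceiling or band named in a statement. It never depends on $L$, $g$, $\Lambda$, $\nu_\mu$ or the state.

The dimensionless coupling at energy $B$ is

$$
\theta(B)=g^2\left[\Lambda+G(B)\right],\qquad G(B)=L^{-d}\sum_{|k|\le1}\frac1{k^2+B}.\tag{5}
$$

For $L^{-2}\le B\le1$ one has $G(B)\lesssim B^{-1/2}$, and in q2D also $G(B)\lesssim\ln(2/B)$. A narrow resonance has $g^2\Lambda\ll1$.

## III. Energy Bounds

The shift subtracted in Eq. (4) is of order $g^2\Lambda^3$ and may far exceed the trap frequencies, so it has to be removed exactly. We do this by completing a square, a strategy used for dilute gases in, for example, Ref. [16]. Appendix A constructs dressed atom operators $c_{j\alpha}$, which commute with all $b_\gamma$, such that

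$$
H=Q+T_b+\sum_\gamma\Delta_\gamma b^\dagger_\gamma b_\gamma+X,\qquad Q=\tfrac12\sum_{j\alpha}c^\dagger_{j\alpha}c_{j\alpha}.\tag{6}
$$

The operator $X$ describes atom–molecule exchange. There is a constant $\theta_0\in(0,1/4]$, depending only on $N$ and the trap, such that

$$
\pm X\le\tfrac12(T_b+BN_b)\quad\text{if } L^{-2}\le B\le1 \text{ and } \theta(B)\le\theta_0 .\tag{7}
$$

The number $N_{\ge B}$ of atoms with $\varepsilon_\alpha\ge B$ satisfies, for $B\ge L^{-2}$,

$$
\langle N_{\ge B}\rangle^{1/2}\le\left(\langle Q\rangle/B\right)^{1/2}+O\!\left(\theta(B)^{1/2}\right).\tag{8}
$$

Both bounds hold for every state with at most $N$ atoms.

Now fix an energy $e$ with $L^{-2}\le e\le1/4$ and $\theta(e)\le\theta_0$. We consider two classes of eigenstates.

- **Class (p), ground band.** All $\Delta_\gamma\ge-e$, and $E\le e$. We set $\omega_*=0$ and $e'=e$.
- **Class (s), one orbital excitation.** $\Psi$ is odd under reflection of a confined coordinate $x$, all $\Delta_\gamma\ge\omega_x-e$, and $E\le\omega_x+e$. We set $\omega_*=\omega_x$ and $e'=e+g\sqrt\Lambda$.

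Class (s) contains the emergent $s$-wave channel. Both classes are nonempty once $eL^2$ is large enough, since the coupling has zero expectation value in a Slater determinant.

These classes are not restricted to weakly correlated states. In q1D the 1D effective range is of order $g^{-2}$ [13], so the gas is strongly correlated when its Fermi energy and detuning are of order $g^4$. Choosing $e$ to be a large multiple of $g^4$ covers this regime.

## IV. RF Spectroscopy of the Many-Body State

The RF field transfers an atom to an empty, noninteracting hyperfine state in the same trap. In the normalization of Ref. [13], the rate is $\Gamma=\pi\Omega^2I/4$, where $\Omega$ is the Rabi frequency and $I=\sum_{\mathbf n}I_{\mathbf n}$. The part in which the transferred atom occupies band $\mathbf n$ is

$$
I_{\mathbf n}(\omega)=\sum_k\langle a^\dagger_\alpha\,\delta(\omega-\varepsilon_\alpha-H+E)\,a_\alpha\rangle,\qquad\alpha=(\mathbf n,k).\tag{9}
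$$

Equation (1) gives $[a_\alpha,H]=\varepsilon_\alpha a_\alpha+j_\alpha$, with $j_\alpha=\sqrt2g\sum u^\gamma_{\alpha\beta}a^\dagger_\beta b_\gamma$. Hence $(\varepsilon_\alpha+H-E)a_\alpha\Psi=-j_\alpha\Psi$, and exactly

$$
\omega^2I_{\mathbf n}(\omega)=\sum_k\langle j^\dagger_\alpha\,\delta(\omega-\varepsilon_\alpha-H+E)\,j_\alpha\rangle .\tag{10}
$$

### A. Convolution formula

The distribution of the internal energy $\eta$ of a close pair is

$$
w_\mu(\eta)=\sum_{\mathbf M,P}\langle b^\dagger_\gamma\,\delta(\eta-E+H+\varepsilon_\gamma)\,b_\gamma\rangle,\qquad\int w_\mu\,d\eta=\langle N_\mu\rangle .\tag{11}
$$

The two-body input is $\rho_\mu(\varepsilon)=\sum_\psi|\partial_\mu\psi(0)|^2\delta(\varepsilon-\varepsilon_\psi)$, summed over the eigenstates of $h$ at $L=\infty$. For nonnegative integers $l_j$ in the confined directions, define

$$
E_{\mathbf l}=2\,\mathbf l\cdot\boldsymbol\omega,\qquad\lambda_{\mathbf l}=\prod_j\sqrt{\frac{\omega_j}{2\pi}}\,\frac{(2l_j-1)!!}{(2l_j)!!}.
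$$

Writing $(\cdot)_+$ for a term that vanishes at negative argument, we have

$$
\rho_\mu(\varepsilon)=\sum_{\mathbf l}\lambda_{\mathbf l}\times\begin{cases}(\varepsilon-E_{\mathbf l})_+^{1/2}/2\pi,&d=1,\\ (\varepsilon-E_{\mathbf l})_+/8\pi,&d=2,\end{cases}\tag{12}
$$

for free $\mu$, and

$$
\rho_\mu(\varepsilon)=\omega_\mu\sum_{\mathbf l}(2l_\mu+1)\lambda_{\mathbf l}\times\begin{cases}(\varepsilon-\omega_\mu-E_{\mathbf l})_+^{-1/2}/2\pi,&d=1,\\ \Theta(\varepsilon-\omega_\mu-E_{\mathbf l})/4\pi,&d=2,\end{cases}\tag{13}
$$

for confined $\mu$.

**Result 1.** *Fix $E_0$ and a smooth, compactly supported weight $\varphi$. Let $\Psi$ be any $N$-atom eigenstate with $E\le E_0$, and let all $\Delta_\gamma\ge-E_0$. Choose $\kappa\in[1/L,1]$ with $\theta(\kappa^2)\le\theta_0$, and put $\mathcal N=\langle N_b\rangle+\langle T_b\rangle/\kappa^2$. Then*

$$
\int\varphi\,\omega^2I\,d\omega=2g^2\sum_\mu\iint\varphi(\omega)\,w_\mu(\eta)\,\rho_\mu(\omega+\eta)\,d\eta\,d\omega+O\!\left(g^2\mathcal N(\kappa+\tau)\right).\tag{14}
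$$

The proof is in Appendix B. If $\kappa^2$ is at least the mean center-of-mass energy per molecule, then $\mathcal N\le2\langle N_b\rangle$. The remainder is then smaller than the contact term by $\kappa+\tau$. Nothing is assumed about the band populations of the atoms, and $\varphi$ may straddle any number of thresholds.

Convolutions of this kind are familiar as approximations to nuclear spectral functions [17,18]. Equation (14) adds a bound on the neglected processes, which are Pauli blocking and rescattering of the partner atom.

### B. Contact relation across the crossover

In classes (p) and (s), the energy bounds force the molecules to be slow and $w_\mu$ to concentrate at $\omega_*$. Appendix C deduces the following.

**Result 2.** *For every state of class (p) or (s), and every $\varphi$ as above,*

$$
\int\varphi\,\omega^2\Gamma\,d\omega=6\pi^2\Omega^2\left[\sum_\mu C_\mu\int\varphi(\omega)\rho_\mu(\omega+\omega_*)\,d\omega+O\!\left(g^2(\sqrt{e'}+\tau)\right)\right].\tag{15}
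$$

At any fixed resolution in units of the trap frequency, the spectrum is thus

$$
\Gamma(\omega)\simeq\frac{6\pi^2\Omega^2}{\omega^2}\sum_\mu C_\mu\,\rho_\mu(\omega+\omega_*).\tag{16}
$$

The relative error is $O(\sqrt{e'}+\tau)$ when $\langle N_b\rangle$ is of order one. For example, Eqs. (6) and (7) imply $\langle N_b\rangle\ge2|E|/3e$ for every class (p) state of negative energy. In the strongly correlated q1D regime, $\sqrt e\sim g^2$ is of the order of $R_p$ divided by the oscillator length.

To compare with Ref. [13], take equal transverse frequencies. In q1D one has $\sum_{l_x+l_y=n}\lambda_{\mathbf l}=\lambda_{\mathbf 0}$ and $\sum_{l_x+l_y=n}(2l_x+1)\lambda_{\mathbf l}=(n+1)\lambda_{\mathbf 0}$. The free orientations in class (p) and the orientation $x$ in class (s) then reproduce all four q1D and q2D crossover functions of Ref. [13], with

$$
A_m=6\pi C^{(m)} .\tag{17}
$$

For unequal frequencies the thresholds split according to Eqs. (12) and (13). After averaging over many thresholds, $\rho_\mu\to\varepsilon^{3/2}/12\pi^2$, and Eq. (16) becomes the 3D law $\Gamma=\Omega^2\sum_\mu C_\mu/2\sqrt\omega$.

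### C. Threshold replicas

Equation (16) does not resolve frequencies within $e$ of a threshold. There the two dissociation products are as slow as the rest of the gas, and the spectrum depends on the full many-body dynamics. The band-resolved spectrum nevertheless obeys a simple law.

Let $\mathbf n_*=\mathbf 0$ in class (p), and let $\mathbf n_*$ have one quantum along $x$ in class (s). For a set $S$ of offsets $\delta$, define

$$
m_{\mathbf l}(S)=\int_Sd\delta\,(E_{\mathbf l}+\delta)^2\,I_{\mathbf n_*+2\mathbf l}(E_{\mathbf l}+\delta).\tag{18}
$$

In class (p) we now keep only the molecules oriented along the free directions. This describes a resonance whose other components have been split far away.

**Result 3.** *Fix $\mathbf l$. For every state of class (p) or (s), and any disjoint intervals $S_1,S_2,\ldots\subset(-\infty,e]$,*

$$
\sum_r\left[\sqrt{m_{\mathbf l}(S_r)}-\sqrt{Z_{\mathbf l}\,m_{\mathbf 0}(S_r)}\right]^2\lesssim g^2e^{\,p}\left(\sqrt e+g\sqrt\Lambda\right),\tag{19}
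$$

*where $p=1+d/2$ in class (p) and $p=d/2$ in class (s). The coefficient is independent of the state and equals*

$$
Z_{\mathbf l}=4^{-|\mathbf l|}\,\frac{\lambda_{\mathbf l}}{\lambda_{\mathbf 0}}\,[1+O(\tau)]\times\begin{cases}1,&\text{(p)},\\2l_x+1,&\text{(s)},\end{cases}\qquad|\mathbf l|=\sum_jl_j .\tag{20}
$$

The proof is in Appendix D. For comparison, the contact law assigns a weight of order $g^2\langle N_b\rangle e^{\,p}$ to a window of width $e$ above threshold. The right side of Eq. (19) is smaller by the factor $\sqrt e+g\sqrt\Lambda$ when $\langle N_b\rangle$ is of order one. The intervals may be arbitrarily narrow, so the comparison holds line by line. In this sense,

$$
\Gamma_{\mathbf n_*+2\mathbf l}(E_{\mathbf l}+\delta)\simeq Z_{\mathbf l}\,\frac{\delta^2}{(E_{\mathbf l}+\delta)^2}\,\Gamma_{\mathbf n_*}(\delta).\tag{21}
$$

The edges, bound-state lines and negative-detuning weight of the low-frequency spectrum therefore reappear at each threshold. At the first threshold, $\omega=2\omega_\perp$, the coefficients summed over degenerate bands are:

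| | class (p) | class (s) |
|---|---|---|
| q1D | 1/4 | 1/2 |
| q2D | 1/8 | 3/8 |

Equation (21) also locates the singularities of Ref. [13]. When $\delta$ is far above the many-body energies, $\Gamma_{\mathbf n_*}(\delta)$ follows its low-dimensional contact tail, $\delta^{d/2-2}$ in the $p$-wave channel and $\delta^{d/2-3}$ in the $s$-wave channel [8,9,13]. Multiplication by $\delta^2$ gives the onsets $\sqrt\delta$, $\delta$, $1/\sqrt\delta$ and a step. In these bands, the two-body singularities are thus the far wings of the replicas.

## V. Conclusions

We have extended the two-body theory of the RF dimensional crossover to any fixed atom number, with error bounds, in both the $p$-wave and emergent $s$-wave channels. Within a many-body energy of a threshold, the band-resolved spectrum is a replica of the low-frequency spectrum. Equation (21) relates two measurable spectra without adjustable parameters, and could be tested by band mapping the transferred atoms.

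The results have four limitations.

- The constants depend on $N$, so we do not claim a thermodynamic limit.
- The proofs require $R_p\Lambda$ to be small, and do not cover resonances with $R_p$ comparable to the interaction range.
- Final-state interactions are omitted, and the subleading effective-range contact term is not separated from the remainder.
- Result 3 covers the bands in which the transferred atom carries all the transverse quanta. We have not determined the threshold shape when its partner is left in an excited band.

## Appendix A: Completing the Square

Momentum integrals $\int dk$ below mean $L^{-d}\sum_{k_\parallel}\int dk_\perp/(2\pi)^{3-d}$. The projector onto the transverse ground band is $\Pi_0$.

### 1. The dressing function

Define $F_{j\mu}=D_jh^{-1}u_\mu$. It is even in the relative coordinate and satisfies

$$
\sum_jD_j^\dagger F_{j\mu}=u_\mu,\qquad\sum_j\langle F_{j\mu}|F_{j\mu'}\rangle=\delta_{\mu\mu'}\langle u_\mu|h^{-1}|u_\mu\rangle .\tag{A1}
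$$

The inverse exists on $u_\mu$ because the only possible zero mode of $h$ is even.

In momentum space $D_j=i(q_j+\tfrac12\omega_j\partial_{q_j})$. Substitution into the heat equation shows that

$$
e^{-th}\hat u_\mu=iq_\mu A(t)\,e^{-\sum_js_j(t)q_j^2},\qquad s_j=\frac{\tanh\omega_j(t+\tau_j)}{\omega_j},
$$

$$
A(t)=\frac{\cosh\omega_\mu\tau_\mu}{\cosh\omega_\mu(t+\tau_\mu)}\prod_j\left(\frac{1+\omega_js_j}{1+\omega_j\tau}\right)^{1/2}.
$$

Here $\tau_j$ is fixed by $s_j(0)=\tau$, and $s_j=t+\tau$ in a free direction. Therefore

$$
\hat F_{j\mu}(q)=-\int_0^\infty dt\,A\left[q_\mu q_j(1-\omega_js_j)+\tfrac12\omega_j\delta_{j\mu}\right]e^{-\sum_ls_lq_l^2}.
$$

We have $A\lesssim e^{-\omega_\mu t}$, $1-\omega_js_j\le2e^{-2\omega_jt}$ and $\dot s_j\ge e^{-2\omega_jt}/3$. The first term is thus bounded by a constant times $\sum_l\dot s_lq_l^2\,e^{-\sum_l s_lq_l^2}$, which is a total derivative. The second is bounded by a constant times $\omega_\mu e^{-\omega_\mu t}e^{-\tau q^2}$. Hence

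$$
|\hat F_{j\mu}(q)|\lesssim e^{-\tau q^2}.\tag{A2}
$$

### 2. The identity (6)

For a single atom let $\mathsf D_j=\partial_{x_j}+\omega_jx_j$, so that $h_a=\frac12\sum_j\mathsf D_j^\dagger\mathsf D_j$. Set

$$
c_{j\alpha}=(\mathsf D_ja)_\alpha+\sqrt2g\sum_{\beta\gamma}F^\gamma_{j\alpha\beta}\,a^\dagger_\beta b_\gamma,\qquad F^\gamma_{j\alpha\beta}=\langle\alpha\beta|\Phi_\gamma\otimes F_{j\mu}\rangle .\tag{A3}
$$

On the first atom of a pair, $\mathsf D_j=D_j+\frac12D_j^{\rm cm}$, where $D_j^{\rm cm}$ acts on the center of mass.

Now expand $Q$. The square of the first term in Eq. (A3) gives $T_a$. In the cross term, $D_j^{{\rm cm}\dagger}\Phi_\gamma\otimes F_{j\mu}$ is symmetric under exchange and drops out against $a^\dagger a^\dagger$. By Eq. (A1), what remains is the coupling in Eq. (1). Normal ordering the square of the second term gives $g^2\sum_\gamma\langle u_\mu|h^{-1}|u_\mu\rangle b_\gamma^\dagger b_\gamma-X$, where

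$$
X=g^2\sum\overline{F^\gamma_{j\alpha\beta}}\,F^{\gamma'}_{j\alpha\beta'}\;b^\dagger_\gamma a^\dagger_{\beta'}a_\beta b_{\gamma'} .
$$

This proves Eq. (6).

### 3. The exchange bound (7)

Splitting at $|P|=1$ and $|P|=\Lambda$ gives, uniformly in $P_0$ and for any fixed $c>0$,

$$
\int dP\,\frac{e^{-c\tau(P-P_0)^2}}{P^2+1}\lesssim\Lambda,\qquad L^{-d}\sum_{P_\parallel}\frac{e^{-c\tau(P_\parallel-P_0)^2}}{P_\parallel^2+B}\lesssim\Lambda+G(B).\tag{A4}
$$

The operator $X$ is a sum over atom–molecule pairs of a two-body operator $X_2$, which conserves the total momentum $K$. If the molecule's momentum changes from $P$ to $P'$, the two factors $\hat F$ have arguments $(\xi+2\xi')/2$ and $(2\xi+\xi')/2$, where $\xi=P-2K/3$ and $\xi'=P'-2K/3$. Since $(\xi+2\xi')^2+(2\xi+\xi')^2\ge\xi^2+\xi'^2$, Eq. (A2) yields

$$
|\langle\psi|X_2|\psi\rangle|\lesssim g^2\int dK\left[\int dP\,e^{-\tau\xi^2/4}\,|\psi(P,K-P)|\right]^2.\tag{A5}
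$$

Split $\psi$ using $\Pi_0$ on the molecule. On the excited part, apply the Cauchy–Schwarz inequality with weight $P^2+1$. This part of Eq. (A5) is $\lesssim g^2\Lambda\langle h_b\rangle$, because $\langle P^2+1\rangle\lesssim\langle h_b\rangle$ there.

The ground-band part has the form $\hat\Phi_0(P_\perp)\psi_0(P_\parallel,K-P)$, with $\hat\Phi_0$ an integrable Gaussian. Apply Cauchy–Schwarz with weight $(P_\parallel^2+B)/|\hat\Phi_0(P_\perp)|$ and integrate over $K$. By Eq. (A4), this part is $\lesssim\theta(B)\langle h_b+B\rangle$.

Summing over pairs gives $\pm X\lesssim\theta(B)(T_b+BN_b)$. Equation (7) follows for small enough $\theta_0$.

### 4. The population bound (8)

Let $\mathsf R_j=\frac12\,1_{h_a\ge B}\,h_a^{-1}\mathsf D_j^\dagger$. For $\varepsilon_\alpha\ge B$ we have $a_\alpha=\sum_j(\mathsf R_j\mathsf D_ja)_\alpha$, and we substitute $\mathsf D_ja$ from Eq. (A3). The row operator $(\mathsf R_j)_j$ has squared norm at most $1/2B$. The terms containing $c$ therefore give the first term of Eq. (8).

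For the other terms we use that $\mathsf D_j^\dagger$ raises the energy by $\omega_j$ and that $\mathsf D_j\mathsf D_j^\dagger\le2(h_a+\omega_j)$. This gives

$$
\mathsf R_j^\dagger\mathsf R_j\lesssim(h_a+B)^{-1}\lesssim(k^2+1)^{-1}+\Pi_0(k_\parallel^2+B)^{-1}.
$$

By Eqs. (A2) and (A4), the map from a molecule state $\Phi$ to the pair state $g\,\mathsf R_j(\Phi\otimes F_{j\mu})$ has squared norm $\lesssim\theta(B)$. In the $\Pi_0$ term, the transverse overlap is a convolution with an integrable Gaussian and is bounded. Finally,

$$
\Big\|\sum_\beta a^\dagger_\beta\chi_\beta\Big\|^2\le(N+1)\sum_\beta\|\chi_\beta\|^2\tag{A6}
$$

for vectors with at most $N$ atoms. This proves Eq. (8).

Let $P_0$ project onto $N_b=0$. Applying $P_0$ to the identity for $a_\alpha$ shows that Eq. (8) also holds with $N_{\ge B}P_0$ on the left and $Q_0=\frac12\sum c^\dagger P_0c$ in place of $Q$.

## Appendix B: Proof of the Convolution Formula

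### 1. Vertex bounds

Regard $v_{\alpha;\beta\gamma}=\sqrt2g\,u^\gamma_{\alpha\beta}$ as a map $v_\alpha$ from molecule states to atom states. If $\phi_\alpha$ is the wave function of mode $\alpha$, then

$$
\widehat{v_\alpha\psi}(k')=\sqrt2g\int dk\,\overline{\hat\phi_\alpha(k)}\sum_\mu\hat u_\mu\!\left(\tfrac{k-k'}2\right)\hat\psi_\mu(k+k').
$$

Here $|\hat u_\mu|\le|k|+|k+k'|/2$. Minkowski's inequality and the oscillator estimate $\|(1+|k_\perp|)\hat\phi_{\mathbf n}\|_1\lesssim(1+\mathbf n\cdot\boldsymbol\omega)^{3/2}$ give, uniformly in $\alpha$,

$$
\|v_\alpha(h_b+1)^{-1/2}\|\lesssim gL^{-d/2}(1+\varepsilon_\alpha)^2 .\tag{B1}
$$

By Eq. (A6), the same bound holds for $\|j_\alpha(T_b+1)^{-1/2}\|$ and for its adjoint.

Call a molecule *soft* if $\mathbf M=\mathbf 0$ and $|P|\le1$, and *hard* otherwise. For soft $\gamma$ and $\varepsilon_\alpha\lesssim1$, the transverse part of $v_\alpha\Phi_\gamma$ is a Schwartz function with seminorms bounded uniformly in $\tau$. Thus, for $\alpha=(\mathbf n,k)$ and $\beta=(\mathbf m,P-k)$,

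$$
|v_{\alpha;\beta\gamma}|\lesssim gL^{-d/2}y_{\mathbf m},\tag{B2}
$$

where $y_{\mathbf m}$ decays faster than any power.

### 2. Reduction to soft molecules

It suffices to treat $\varphi=f^2$ with $f$ real, smooth and compactly supported. Indeed, $4\varphi=(\varphi+\chi)^2-(\varphi-\chi)^2$ for a cutoff $\chi$ equal to one on the support of $\varphi$.

Define the families of vectors

$$
J_\alpha=j_\alpha\Psi,\qquad J^0_{\alpha\beta}=\sum_\gamma v_{\alpha;\beta\gamma}b_\gamma\Psi,
$$

and let $K=\varepsilon_\alpha+H-E$ and $K_0=\varepsilon_\alpha+\varepsilon_\beta+H-E$ act on them. Then $J=\mathcal AJ^0$, where $(\mathcal A\xi)_\alpha=\sum_\beta a^\dagger_\beta\xi_{\alpha\beta}$. By Eq. (10), the left side of Eq. (14) is $\|f(K)J\|^2$. We compare it with $\|f(K_0)J^0\|^2$.

Equations (6) and (7) give $H\ge T_b/2-O(1)$. Hence $f(K)$ and $f(K_0)$ vanish unless $\varepsilon_\alpha\lesssim1$, and we restrict to these $O(L^d)$ modes.

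By Eq. (B1), $J$ and $J^0$ then have norm $\lesssim g\sqrt{\mathcal N}$. Hard molecules have $\varepsilon_\gamma\ge1/4$, so their contributions have norm $\lesssim g\langle T_b\rangle^{1/2}\le g\kappa\sqrt{\mathcal N}$. We may therefore keep only the soft parts $J_s$ and $J_s^0$, at a cost $O(g^2\kappa\mathcal N)$ in the squared norms.

Put $\Sigma=L^{-d/2}\sum_{\gamma\text{ soft}}\|b_\gamma\Psi\|$. Cauchy–Schwarz with weight $P^2+\kappa^2$ gives $\Sigma^2\lesssim G(\kappa^2)\kappa^2\mathcal N$. Since $G(\kappa^2)\lesssim1/\kappa$ and $g^2G(\kappa^2)\le\theta_0$,

$$
\Sigma^2\lesssim\kappa\mathcal N,\qquad g^2\Sigma^2\lesssim\kappa^2\mathcal N .\tag{B3}
$$

### 3. Rescattering

From $[H,a^\dagger_\beta]=\varepsilon_\beta a^\dagger_\beta+j^\dagger_\beta$ we get $K\mathcal A-\mathcal AK_0=Y$, where $(Y\xi)_\alpha=\sum_\beta j^\dagger_\beta\xi_{\alpha\beta}$.

The Helffer–Sjöstrand formula [19] states that, for self-adjoint $K$,

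$$
f(K)=\frac1\pi\int\bar\partial\tilde f(\zeta)\,(K-\zeta)^{-1}d^2\zeta .
$$

Here $\tilde f$ is a compactly supported extension of $f$, which can be chosen with $|\bar\partial\tilde f|\lesssim|\mathrm{Im}\,\zeta|^2$. Consequently

$$
f(K)\mathcal A-\mathcal Af(K_0)=-\frac1\pi\int\bar\partial\tilde f\;(K-\zeta)^{-1}Y(K_0-\zeta)^{-1}d^2\zeta .
$$

The lower bound on $H$ gives $\|(K-\zeta)^{-1}(T_b+1)^{1/2}\|\lesssim1/|\mathrm{Im}\,\zeta|$ on the support of $\tilde f$. The other resolvent is diagonal in $\alpha$ and $\beta$. Acting on $J^0_s$, the $\alpha$ component of this difference therefore has norm

$$
\lesssim\sum_\beta\|(T_b+1)^{-1/2}j^\dagger_\beta\|\,\|J^0_{s,\alpha\beta}\|\lesssim g^2L^{-d/2}\,\Sigma,
$$

by Eqs. (B1) and (B2). Summing the squares over $\alpha$ and using Eq. (B3), we obtain

$$
\|f(K)J_s-\mathcal Af(K_0)J^0_s\|\lesssim g\kappa\sqrt{\mathcal N}.\tag{B4}
$$

### 4. Pauli blocking

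For $\xi=f(K_0)J^0_s$, the anticommutation relations give

$$
\|\xi\|^2-\|\mathcal A\xi\|^2=\sum_{\alpha\beta\beta'}\langle a_\beta\xi_{\alpha\beta'}|a_{\beta'}\xi_{\alpha\beta}\rangle .\tag{B5}
$$

Write $\beta=(\mathbf m,P-k)$ and $\beta'=(\mathbf m',P'-k)$, and represent $f$ by its Fourier integral. For every time $t$,

$$
\sum_k\|a_{\beta'}e^{-itH}b_\gamma\Psi\|^2\le N\|b_\gamma\Psi\|^2 .
$$

Minkowski's inequality and Eq. (B2) then give

$$
\Big(\sum_k\|a_{\beta'}\xi_{\alpha\beta}\|^2\Big)^{1/2}\lesssim gL^{-d/2}y_{\mathbf m}\sum_\mu\|b_{\mu\mathbf 0P}\Psi\| .
$$

Apply Cauchy–Schwarz to the sum over $k$ in Eq. (B5), and sum over the remaining labels. The result is $\lesssim g^2\Sigma^2\lesssim g^2\kappa\mathcal N$. Together with Eq. (B4), this proves

$$
\|f(K)J\|^2=\|f(K_0)J^0\|^2+O(g^2\kappa\mathcal N).\tag{B6}
$$

### 5. The two-body factor

We have $J^0=\sqrt2g\sum_\gamma(\Phi_\gamma\otimes u_\mu)\otimes b_\gamma\Psi$, and the pair Hamiltonian separates into center-of-mass and relative parts. Terms with different $\gamma$ remain orthogonal under $f(K_0)$, by their center-of-mass states or their reflection parities. Each term contributes $2g^2\langle u_\mu|\varphi(h-\eta)|u_\mu\rangle$, integrated against its share of $w_\mu(\eta)$.

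Since $\eta\le O(1)$, only bounded relative energies occur. Replacing $e^{-\tau q^2}$ by one costs $O(\tau)$. Replacing the momentum sum by an integral costs $O(1/L)$, which is $O(\kappa)$. What remains is $\int\varphi(\omega)\rho_\mu(\omega+\eta)\,d\omega$, and Eq. (14) follows.

Equations (12) and (13) follow by integrating over the free momenta and using the relative oscillator values

$$
|\psi_{2l}(0)|^2=\sqrt{\frac{\omega_j}{2\pi}}\frac{(2l-1)!!}{(2l)!!},\qquad|\psi'_{2l+1}(0)|^2=(2l+1)\,\omega_j\,|\psi_{2l}(0)|^2 .\tag{B7}
$$

## Appendix C: Proof of the Contact Relation

Equations (6) and (7) with $B=e$ give

$$
H\ge Q+\tfrac12T_b+\sum_\gamma(\Delta_\gamma-e/2)\,b^\dagger_\gamma b_\gamma .\tag{C1}
$$

In both classes $\Delta_\gamma\ge-e$. Hence $H\ge-O(e)$ in every sector with at most $N$ atoms, and every unit vector with $\langle H\rangle\le2e$ satisfies

$$
\langle Q\rangle+\langle T_b\rangle+\sum_\gamma|\Delta_\gamma|\langle b^\dagger_\gamma b_\gamma\rangle\lesssim e .\tag{C2}
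$$

In class (s), every configuration without molecules contains an atom with odd $n_x$. The projected form of Eq. (8), with $B=\omega_x$, therefore gives $\langle Q_0\rangle\ge\omega_x\langle P_0\rangle-O(g\sqrt\Lambda)$. Insert this into Eq. (C1) and use $P_0+N_b=1+(N_b-1)_+$. With $E\le\omega_x+e$, this yields

$$
|E-\omega_*|+\langle Q-Q_0\rangle+\langle T_b\rangle+\sum_\gamma|\Delta_\gamma-\omega_*|\langle b^\dagger_\gamma b_\gamma\rangle+\omega_*\langle(N_b-1)_+\rangle\lesssim e'.\tag{C3}
$$

In class (p), Eq. (C3) follows directly from Eqs. (C1) and (C2).

We next bound the energy left behind when a molecule is removed. Since $c$ commutes with $b$,

$$
\sum_\gamma b^\dagger_\gamma Qb_\gamma=\tfrac12\sum c^\dagger N_bc\le N(Q-Q_0).
$$

For a one-body molecular operator $O$, we have $\sum_\gamma b^\dagger_\gamma Ob_\gamma=(N_b-1)O$. Equation (6), the upper bound in Eq. (7), and Eq. (C3) then give $\sum_\gamma\langle b^\dagger_\gamma Hb_\gamma\rangle\le O(e')$. Using $|H|\le H+O(e)$ in Eq. (11), we conclude that

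$$
\sum_\mu\int|\eta-\omega_*|\,w_\mu(\eta)\,d\eta\lesssim e'.\tag{C4}
$$

Apply Result 1 with $\kappa^2=e'$, for which $\mathcal N\lesssim1$. The function $\eta\mapsto\int\varphi(\omega)\rho_\mu(\omega+\eta)\,d\omega$ is Lipschitz for $\eta\le O(1)$. By Eq. (C4), replacing $\eta$ with $\omega_*$ costs $O(g^2e')$. Equation (3) then gives Eq. (15).

## Appendix D: Proof of the Replica Relation

Let $\mathbf n=\mathbf n_*+2\mathbf l$. By Eq. (10),

$$
m_{\mathbf l}(S)=\sum_k\left\|1_S\!\left(k^2/2+H-E+\omega_*\right)j_{\mathbf nk}\Psi\right\|^2 .\tag{D1}
$$

The spectral projector here does not depend on $\mathbf l$. For $S\subset(-\infty,e]$ it enforces $H\le2e$ and $k^2\lesssim e$, which leaves $O(e^{d/2}L^d)$ momenta.

The form factor is a product of a part in the free directions and a transverse part $u^\perp$. We take $u^\perp$ from a free orientation in class (p), and from $u_x$ in class (s). Define

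$$
z_{\mathbf l}=\frac{\langle\mathbf n,\mathbf 0|\Phi_0\otimes u^\perp\rangle}{\langle\mathbf n_*,\mathbf 0|\Phi_0\otimes u^\perp\rangle},\qquad Z_{\mathbf l}=|z_{\mathbf l}|^2 .
$$

The relative raising operator is the difference of the two atomic raising operators divided by $\sqrt2$. Therefore $\langle\mathbf n,\mathbf 0|\Phi_0\otimes\psi_{\mathbf n'}\rangle=2^{-|\mathbf n|/2}\delta_{\mathbf n\mathbf n'}$. Together with Eq. (B7), this gives Eq. (20).

Now set $R_k=j_{\mathbf nk}-z_{\mathbf l}\,j_{\mathbf n_*k}$. The key property is that $R_k$ contains no term in which both the removed molecule and the created atom are in the ground band. For the orientations used to define $z_{\mathbf l}$, these terms cancel for every $k$ and $P$, because their factors in the free directions coincide. For the other orientations in class (s), they vanish by reflection in $x$.

By the triangle inequality in Eq. (D1) and the disjointness of the intervals, the left side of Eq. (19) is

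$$
\lesssim e^{d/2}L^d\sup_{k,\chi}|\langle\chi|R_k\Psi\rangle|^2 .\tag{D2}
$$

The supremum runs over $k^2\lesssim e$ and over unit $(N-1)$-atom vectors $\chi$ in the spectral subspace $H\le2e$. For such $\chi$, Eqs. (8) and (C2) give

$$
\langle N_{\ge B}\rangle_\chi\lesssim e/B+\theta(B).\tag{D3}
$$

In the estimates below we move $a^\dagger_\beta$ onto $\chi$ and apply Cauchy–Schwarz.

*Class (s).* By Eqs. (B1) and (C3), hard molecules contribute $\lesssim g^2L^{-d}e'$ to $|\langle\chi|R_k\Psi\rangle|^2$. A soft molecule can only create an atom in an excited band, so soft molecules contribute

$$
\lesssim g^2L^{-d}\langle N_{\ge1}\rangle_\chi\lesssim g^2L^{-d}(e+g^2\Lambda).
$$

Inserting both bounds into Eq. (D2) proves Eq. (19).

*Class (p).* The coefficient of $a^\dagger_{\mathbf m,P-k}b_{\mu\mathbf MP}$ in $R_k$ is $gL^{-d/2}\mathcal T_{\mathbf m\mathbf M}$ times a factor bounded by $|k|+|P|$. The transverse matrix $\mathcal T$ has norm $O(1)$, by Minkowski's inequality and $|\hat u^\perp|\le1$. As shown above, $\mathcal T_{\mathbf 0\mathbf 0}=0$. Choose $B=\sqrt e+g$, which lies between $e$ and $1$, and split according to the energy of the created atom.

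Terms with $\varepsilon_\beta\ge B$ contribute

$$
\lesssim g^2L^{-d}\,\langle eN_b+T_b\rangle_\Psi\,\langle N_{\ge B}\rangle_\chi\lesssim g^2L^{-d}\,e\left[e/B+\theta(B)\right].
$$

Terms with $\varepsilon_\beta<B$ have $\mathbf m=\mathbf 0$, hence $\mathbf M\ne\mathbf 0$, and also $P^2\lesssim B$. The number of molecules with $\mathbf M\neq\mathbf 0$ is at most $T_b$, so these terms contribute $\lesssim g^2L^{-d}Be$.

Finally, $\theta(B)\lesssim g^2\Lambda+g^{3/2}$, so that $B+e/B+\theta(B)\lesssim\sqrt e+g\sqrt\Lambda$. Inserting these bounds into Eq. (D2) proves Eq. (19).
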